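\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\drec}{d_{\rm rec}}
\newenvironment{alg}[1]
 {\par\medskip\noindent{\bf #1}\par\nobreak\smallskip\hrule\smallskip\noindent\ignorespaces}
 {\par\smallskip\hrule\medskip}

\title{\bf A nearly linear time algorithm for random colouring $G(n,d/n)$
up to the reconstruction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the problem of generating an almost uniform proper $k$-colouring of
the Erd\H{o}s--R\'enyi graph $G(n,d/n)$, for fixed $d$ and $k$. Efficient
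algorithms are conjectured to exist only up to the reconstruction threshold
$\drec(k)\sim k\ln k$.

We give an algorithm for all large $k$ and every $d<\drec(k)$. With probability
$1-o(1)$ over the graph, it runs in time $n^{1+O(\ln\ln k/\ln k)}$ and its
output is within total variation distance $n^{-\Omega(1)}$ of uniform. In
particular, for any $\gamma>0$ and large $d$, time $n^{1+\gamma}$ suffices
whenever $k\ge d/\ln d$.

The algorithm inserts the edges one at a time and recolours a small ball for
each of them. On its own, this leaves a bias that is too large to neglect. We
cancel the bias on average, by occasionally recolouring one more small block,
which is found by a random walk.

The fastest earlier algorithm for $k\ge d/\ln d$ takes time $n^{3/2+\gamma}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a graph and an integer $k$, the random colouring problem asks for a proper
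$k$-colouring whose law is close to the uniform one, the {\em Gibbs
distribution}. We consider this problem on $G(n,d/n)$, with $d$ and $k$ fixed.
The aim is to use as few colours and as little time as possible.

Much of the work on the problem uses Markov chains. Mossel and Sly \cite{MS}
proved that Glauber dynamics mixes in polynomial time once $k$ is large in terms
of $d$. The requirement was lowered to about $1.763d$ in \cite{EHSV}, and
recently to $(1+o_d(1))d$ in \cite{LY,Sch}. These results stop at the Gibbs
uniqueness threshold $k\approx d$.

Statistical physics places the true barrier much further, at the reconstruction
threshold $k\approx d/\ln d$ \cite{KMRSZ}. To leading order this is also where
the set of colourings shatters, and where the known algorithms for finding even
one colouring stop \cite{AC}. Galanis, \v{S}tefankovi\v{c} and Zhang \cite{GSZ}
reach this threshold on random regular graphs by simulated annealing, in time
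$n^2(\ln n)^{O(1)}$. Huang, Li and Montanari \cite{HLM} analyse Belief
Propagation guided decimation for the antiferromagnetic Potts model. Their
algorithm takes linear time, but its guarantee is relative entropy $o(n)$, and
they show that it fails before the reconstruction threshold.

Our starting point is the combinatorial approach of Efthymiou \cite{E1}. It
builds the graph edge by edge and repairs the colouring after each insertion.
His repair exchanges two colours on a connected subgraph. It works for
$k\ge(2+\epsilon)d$ in time $O(n^2)$, and was later extended to
$k\ge(1+\epsilon)d$ \cite{E2}. Galanis and Zhang \cite{GZ} recently took the
approach to $k\ge d/\ln d$. They recolour a ball of slightly more than $\sqrt n$
vertices for each edge, and obtain error $n^{-\omega(1)}$ in time
$n^{3/2+\gamma}$, for any $\gamma>0$ and large $d$. Their analysis needs balls
of this size in order to bring the squared bias of one repair below $1/n$.

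In this work we show that $n^{\gamma}$ operations per edge are enough, for every
$d$ below the exact reconstruction threshold. So for large $k$ the range of $d$
is the conjectured optimal one, and the exponent of the running time is
arbitrarily close to $1$.

The reason is the following. A vertex at distance $j$ from the new edge has
influence about $k^{-j}$ on it, and there are about $d^j$ such vertices. At
distances of order $\log_k n$ they are too many to visit. Their {\em total}
influence, however, is only about $(d/k)^j\approx(\ln k)^j$, which is a small
power of $n$. We show that it is enough to visit one of them, chosen at random.

We write $\|\mu-\mu'\|=\frac12\sum_\sigma|\mu(\sigma)-\mu'(\sigma)|$ for the
total variation distance, and $\pi$ for the uniform distribution on
$[k]=\{1,\dots,k\}$.

\begin{definition}[Reconstruction threshold]
The {\em broadcast tree} ${\cal T}(d)$ is a Galton--Watson tree with
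Poisson$(d)$ offspring. Its root gets a uniform colour, and every other vertex
gets a uniform colour different from that of its parent. Let $\nu$ be the law of
the colour of the root, given the tree and the colours at level $j$. Put
$\chi_j(d)=k\,\E\|\nu-\pi\|_2^2$ and
\[
\drec(k)=\sup\{d:\ \chi_j(d)\to0\text{ as }j\to\infty\}.
\]
\end{definition}

\noindent
Deleting edges independently turns ${\cal T}(d)$ into ${\cal T}(d')$ for any
$d'<d$. So $\chi_j$ is non-decreasing in $d$, by Jensen's inequality. Sly
\cite{Sly} proved that
\begin{equation}\label{eq:sly}
1-\ln2-o_k(1)\ \le\ \drec(k)/k-\ln k-\ln\ln k\ \le\ 1+o_k(1).
\end{equation}
Our algorithm has one parameter $\eta$, which trades time for accuracy.

\begin{theorem}\label{thm:acc}
There is an absolute constant $k_0$ with the following property. Fix $k\ge k_0$,
$0<d<\drec(k)$ and $100\frac{\ln\ln k}{\ln k}\le\eta\le10^{-6}$. With
probability $1-o(1)$ over $G=G(n,d/n)$, the uniform distribution $\mu$ on the
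$k$-colourings of $G$ and the law $\mu'$ of the output of the algorithm in
Section~\ref{sec:alg} satisfy
\[
\|\mu-\mu'\|\le n^{-\eta/5}.
\]
\end{theorem}

\begin{theorem}\label{thm:time}
Under the same assumptions, with probability $1-o(1)$ over $G$, every execution
of the algorithm takes time $O(n^{1+6000\eta})$.
\end{theorem}

\noindent
Arithmetic operations and random choices are counted at unit cost. The smallest
permitted $\eta$ gives the running time in the abstract. By (\ref{eq:sly}), the
theorems cover every $k\ge d/\ln d$ when $d$ is large. Our error is a small
power of $n$, as in \cite{E1,E2}, so in this respect the guarantee of \cite{GZ}
remains stronger. Both theorems are proved in Appendix~\ref{app:main}.

\paragraph{Notation}
All graphs have vertex set $V=[n]$. We write $\Omega(H)$ for the set of proper
$k$-colourings of $H$, and $B(v,r)$ for the subgraph induced by the vertices
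within distance $r$ of $v$. For $\varphi\in\mathbb R^k$ let
$\osc\varphi=\max\varphi-\min\varphi$, and let $z_+=\max\{z,0\}$. We always take
$k$ large and then $n$ large. Constants in $O(\cdot)$ may depend on $k,d,\eta$,
except in exponents of $n$, where they are absolute. We put
\[
h=\lceil\eta\log_kn\rceil,\qquad h_0=\lceil k^{-1/2}\log_kn\rceil,\qquad
L=\lceil30/\eta\rceil,\qquad \Delta=4k\ln k .
\]
Thus $n^\eta\le k^h\le kn^\eta$, $\ 30\log_kn\le hL\le31\log_kn$ and
$\Delta\le k^{1.05}$. For the analysis we fix $d_1\in(d,\drec(k))$. By
(\ref{eq:sly}), $d_1<\frac32k\ln k\le\Delta/2$. We often use that non-zero,
non-negative vectors $p,p'$ satisfy
\begin{equation}\label{eq:norm}
\left\|\frac{p}{\|p\|_1}-\frac{p'}{\|p'\|_1}\right\|_1\le\frac{2\|p-p'\|_1}{\|p'\|_1}.
\end{equation}

\section{Basic Description}\label{sec:basic}

This section is informal. Precise statements begin in Section~\ref{sec:probe}.

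\medskip\noindent{\bf Set up.}
We start with the empty graph and independent uniform colours, and we insert the
edges of $G$ in random order. Let $H$ be the current graph and let $e=(u,v)$ be
a pair of vertices.

\begin{definition}[Status]
The {\em status} of $e$ under a colouring $\sigma$ is $0$ if
$\sigma_u=\sigma_v$, and $1$ otherwise. We put
\[
p_0=\tfrac1k,\qquad p_1=1-\tfrac1k,\qquad \alpha_0=k,\qquad \alpha_1=-\tfrac k{k-1},
\]
so that $p_0\alpha_0+p_1\alpha_1=0$.
\end{definition}

\noindent{\bf Colouring.}
Given a uniform $\sigma\in\Omega(H)$, we want a uniform colouring in which $e$
has a prescribed status $y$. Inserting an edge is the case $y=1$. Suppose that
$u$ is far from $v$. We redraw the interior of a ball of $n^{O(\eta)}$ vertices
around $v$, conditioned on status $y$. Let $\pi+\delta$ be the law of $\sigma_v$
given the colours that are not redrawn. Given these colours, status $y$ has
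probability $p_y(1+\alpha_y\delta(\sigma_u))$. Hence the repair would be exact
if each input $\sigma$ had weight $1+\alpha_y\delta(\sigma_u)$ instead of weight
$1$. This leads to the following problem.

\begin{problem}\label{prob}
Using $n^{O(\eta)}$ operations, modify a uniform colouring of $H$ so that its
law is multiplied by $1+\alpha_y\delta(\sigma_u)$, up to an error of mean square
$o(1/n)$.
\end{problem}

Our basic move is the following. Take a set of vertices, called a {\em block}, a
vertex $w$ in it and a small vector $\varphi$. Redraw the block to get
$\sigma'$, and accept with probability
$(\varphi(\sigma'_w)-\varphi(\sigma_w))_+$. This multiplies the uniform law by
exactly
\[
1+\varphi(\sigma_w)-\E[\varphi(\sigma_w)\mid\text{colours outside the block}].
\]
With $w=u$ and $\varphi=\alpha_y\delta$ this is the factor that we want, except
for the conditional expectation. We write that as a telescoping sum, with one
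term for each vertex $x$ of the block or its boundary. The term of $x$ can be
supplied by a move on a block hanging below $x$. This leaves a new conditional
expectation, and so on. After $L$ stages the remainder is small enough.

The expansion has a huge number of terms, but their absolute values add up to at
most $n^\eta\|\delta\|_1$, which is less than $1$. The effect of a move is linear
in $\varphi$. So we can choose a {\em single} term at random, scale it up, and
make the corresponding move.

\subsection{Some further remarks}

Errors of size $o(n^{-1/2})$ are harmless only if their squares add up. For this
reason we also process {\em dummy pairs}. These are uniformly random pairs, which
are given status $0$ and are not inserted. They make each error a fluctuation of
mean zero. Pairs at a short distance are rare, and we treat them with a larger
ball and an explicit weight.

Several ingredients come from earlier work. Edge insertion is from \cite{E1}.
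Repair on a ball, a final rejection step, and an analysis through the planted
model and \cite{BCE} are from \cite{GZ}, whose helper pairs are the model for our
dummy pairs. Expansions in local updates appear as a tool of analysis in
\cite{GSZ}, and inserting a constraint is treated as a flow problem in
\cite{Ach}. Estimating a series along one random path goes back to von Neumann
and Ulam \cite{FL}. Our tree estimates use the recursion of \cite{Sly} and a
concentration argument in the spirit of \cite{MSW,SZ}. What is new is the
solution of Problem~\ref{prob} and its analysis.

\section{Problem \ref{prob} and random probes}\label{sec:probe}

A {\em tree of depth $j$} is a finite rooted tree with no vertex below level $j$.
Its {\em bottom} is level $j$, which may be empty. A vertex at level $i$ has
{\em height} $j-i$. Given a proper colouring $\tau$, let $\nu_x$ be the law of
the colour of $x$ in a uniform colouring of the subtree of $x$ that agrees with
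$\tau$ on the bottom. Above the bottom,
\begin{equation}\label{eq:bp}
\nu_x(c)\ \propto\prod_{z\text{ child of }x}(1-\nu_z(c)).
\end{equation}

\begin{definition}[Tame colouring]
We call $\tau$ {\em tame} if $\|\nu_x-\pi\|_1\le k^{-i/20}$ for every $i\ge h_0$
and every vertex $x$ of height $i$. This depends only on the tree and the colours
on its bottom.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $d'\le d_1$ and $h\le j\le5000h$. The colouring of levels $0,\dots,j$ of
${\cal T}(d')$ is tame with probability at least $1-n^{-50}$.
\end{lemma}

\begin{lemma}\label{lem:infl}
Let $\tau$ be a tame colouring of a tree of depth $j\ge h$ with root $o$, and let
$x$ be at level $i$.
\begin{enumerate}
\item[(a)] If $\tau'$ is tame and differs from $\tau$ only in the subtree of $x$,
then the two root laws satisfy
$\|\nu_o-\nu_o'\|_1\le2\min\{k^{-j/20},\,k^{h_0}(6/k)^i\}$.
\item[(b)] Suppose $i\le j-h_0$. In a uniform colouring that agrees with $\tau$
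on the bottom, the probability that $o$ and $x$ have the same colour is within
$(4/k)^i+k^{-j/20}$ of $1/k$.
\end{enumerate}
\end{lemma}

\noindent
The proofs are in Sections~\ref{pf:tame} and~\ref{pf:infl}.
Lemma~\ref{lem:tame} is the only place where non-reconstruction is used.

Now fix a graph $H$, a colouring $\sigma\in\Omega(H)$ and a vertex $u$. The
non-backtracking walks from $u$ form a tree, whose elements we call {\em nodes}.
A node stands for the last vertex of its walk and takes the colour of that
vertex. We order the nodes by length, and then lexicographically.

For a node $w$, let $T_w$ be the tree of depth $h$ formed by $w$ and its
descendants. We call $T_w$ {\em small} if each level $i$ has at most
$\Delta^i\ln^4n$ nodes. Let $\nu_w$ be the root law of $T_w$. Let $\nu_w^*$ and
$\pi_w^*$ be $\nu_w$ and $\pi$ conditioned to avoid the colour of the parent of
$w$, with no conditioning if $w$ has no parent. For $\varphi\in\mathbb R^k$ put
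\[
F_{w,\varphi}(\sigma)=\varphi(\sigma_w)-\langle\varphi,\pi^*_w\rangle,\qquad
\Psi_{w,\varphi}(\sigma)=\langle\varphi,\nu_w^*-\pi_w^*\rangle .
\]
Each of $|F|$, $|\Psi|$ and $|F-\Psi|$ is at most $\osc\varphi$. The next
function replaces $\Psi_{w,\varphi}$ by one random term of the form
$F_{x,\varphi'}$. It uses the thresholds
\[
\beta_i=3\min\{k^{-h/20},\,k^{h_0}(6/k)^i\}.
\]

\begin{alg}{Function HOP}
{\bf Input:} a node $w$ and $\varphi\in\mathbb R^k$.
\begin{enumerate}\itemsep0pt
\item If $T_w$ is not small, return $(w,0)$.
\item Choose $i\in\{0,\dots,h\}$ uniformly, and let $N_i$ be the size of level
$i$ of $T_w$. If $N_i=0$, return $(w,0)$. Otherwise choose a uniform node $x$ of
this level.
\item For each node $z$ of $T_w$ after $x$, choose $\xi_z\in\{1,\dots,k-1\}$
uniformly and independently.
\item For each colour $b$ with $\pi_x^*(b)>0$, define a colouring $\tau^b$ of
$T_w$. It equals $\sigma$ before $x$ and equals $b$ at $x$. Each later node $z$
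gets the $\tau^b$-colour of its parent plus $\xi_z$, modulo $k$.
\item Put $\psi(b)=\Psi_{w,\varphi}(\tau^b)$, where the parent of $w$ keeps its
colour. At the excluded colour, if there is one, let $\psi$ be the minimum of its
other values.
\item If $\osc\psi>\beta_i\osc\varphi$, return $(x,0)$.
\end{enumerate}
{\bf Output:} $(x,\,(h+1)N_i\,\psi)$.
\end{alg}

\begin{definition}[Probe]
A {\em probe from $(u,c)$} is a sequence $(w_t,\varphi_t)_{0\le t\le L}$, where
$w_0=u$, $\varphi_0$ is the indicator of the colour $c$, and each further term is
obtained from the previous one by {\tt HOP}. We write $F_t,\Psi_t$ for
$F_{w_t,\varphi_t}(\sigma),\Psi_{w_t,\varphi_t}(\sigma)$. We write $\E_{u,c}$ for
the expectation over the random choices of the probe.

Stage $t$ is {\em valid} if $T_{w_0},\dots,T_{w_t}$ are small and distinct nodes
of their union stand for distinct vertices. Its {\em block} consists of the
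vertices of $T_{w_t}$ above the bottom.
\end{definition}

\begin{lemma}\label{lem:probe}
Probes have the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] Fix $H$ and the random choices. The nodes $w_t$ do not depend on
$\sigma$. The vector $\varphi_t$ depends only on the colours of those nodes of
$T_{w_0}\cup\dots\cup T_{w_{t-1}}$ that come before $w_t$.
\item[(b)] We always have $L\osc\varphi_t\le n^\eta$. If $x_0=u$ and each node
$x_s$ lies $i_s$ levels below $x_{s-1}$, then
\[
\E_{u,c}\big[\osc\varphi_t\cdot\one\{w_1=x_1,\dots,w_t=x_t\}\big]\le\beta_{i_1}\cdots\beta_{i_t}.
\]
\item[(c)] If $T_w$ is small and line 6 is skipped, then the output
$(x,\varphi')$ of {\tt HOP} satisfies
$\E F_{x,\varphi'}(\sigma)=\Psi_{w,\varphi}(\sigma)$.
\item[(d)] If all the colourings $\tau^b$ are tame, then {\tt HOP} does not stop
in line 6.
\end{enumerate}
\end{lemma}

\noindent
The proof is in Section~\ref{pf:probe}.

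\subsection{Dealing with Problem \ref{prob}}

A vertex $v$ is {\em regular} if $B(v,5000h)$ is a tree. A pair $(u,v)$ is
{\em far} if $\dist(u,v)>400h$, and {\em near} otherwise. We put $r=100h$ for a
far pair and $r=5000h$ for a near pair. Define $s_y(\sigma)$ by
\[
p_y\,s_y(\sigma)=\Pr\big[(u,v)\text{ has status }y\ \big|\
\text{the colours outside $B(v,r-1)$ are as in }\sigma\big],
\]
where the probability is for a uniform member of $\Omega(H)$. For a far pair with
$v$ regular, let $\pi+\delta$ be the root law of the tree $B(v,r)$. Then
\begin{equation}\label{eq:s}
s_y(\sigma)=1+\alpha_y\delta(\sigma_u),\qquad\text{and}\qquad
\|\delta\|_1\le n^{-5\eta}\ \text{ if $\sigma$ is tame on }B(v,r).
\end{equation}

\begin{alg}{STEP}
{\bf Input:} $H$, $\sigma\in\Omega(H)$, a pair $e=(u,v)$ and $y\in\{0,1\}$.
\begin{enumerate}\itemsep0pt
\item If neither $u$ nor $v$ is regular, abort. If only $u$ is regular, exchange
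their names.
\item If $\sigma$ is not tame on $B(v,r)$, abort.
\item If $e$ is near, put $s=s_y(\sigma)$, and abort if $s=0$.
\item If $e$ is far, put $s=1$. Choose $c\in[k]$ and $t\in\{0,\dots,L-1\}$
uniformly, and run a probe from $(u,c)$. Call stage $t$ {\em usable} if it is
valid and its block is disjoint from $B(v,r)$. If it is usable, redraw the block
uniformly given the other colours. Replace $\sigma$ by the result $\sigma'$ with
probability
\[
\Big(\alpha_y\,kL\,\delta(c)\,\big(\varphi_t(\sigma'_{w_t})-\varphi_t(\sigma_{w_t})\big)\Big)_+ .
\]
\item Redraw $B(v,r-1)$ uniformly, given the other colours and given that $e$ has
status $y$.
\end{enumerate}
{\bf Output:} the new colouring and the weight $s$.
\end{alg}

\noindent
By (\ref{eq:s}) and Lemma~\ref{lem:probe}(b), the probability in line 4 is at
most $k^2n^{-4\eta}\le1/4$. We call $(H,\sigma,e)$ {\em admissible} if {\tt STEP}
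gets past line 2. For an admissible triple with $e$ far, the {\em residual bias}
is
\begin{equation}\label{eq:rho}
\rho(\sigma)=\delta(\sigma_u)-\sum_{c\in[k]}\delta(c)\;
\E_{u,c}\sum_{t<L}\one\{t\text{ usable}\}\,(F_t-\Psi_t).
\end{equation}
The algorithm never computes $\rho$. The next theorem compares {\tt STEP} with an
exact procedure, in which the law of $y$ may depend on $\sigma$.

\begin{theorem}\label{thm:step}
For every $H$ and $e$ there is a Markov kernel from $\Omega(H)$ to
$\{0,1\}\times\Omega(H)$, the {\em ideal step}, such that for all
$\sigma'\in\Omega(H)$ and $y$
\begin{equation}\label{eq:exact}
\sum_{\sigma\in\Omega(H)}\Pr[\sigma\to(y,\sigma')]=\one\{e\text{ has status $y$ under }\sigma'\}.
\end{equation}
For admissible $(H,\sigma,e)$, compare it with the experiment that draws $y$ with
probability $p_y$ and runs {\tt STEP}. If $e$ is near, the ideal step has density
$s_y(\sigma)$ with respect to this experiment. If $e$ is far, its relative
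entropy with respect to this experiment is at most $2k\rho(\sigma)^2$.
\end{theorem}

\noindent
The proof is in Section~\ref{pf:step}.

\section{From the algorithm STEP to Random Colouring}\label{sec:alg}

Let $q(\sigma)$ be the fraction of pairs in $V\times V$ that have status $0$
under $\sigma$. It is determined by the sizes of the colour classes, and
$q(\sigma)\ge1/k$.

\begin{alg}{Random Colouring Algorithm}
{\bf Input:} a graph $G$ with $m$ edges, $k$ and $\eta$.\\
Run up to $\lceil n^{2\eta}\rceil$ independent trials, as follows.
\begin{enumerate}\itemsep0pt
\item Order and orient the edges of $G$ uniformly at random. Let $H$ be empty,
let $\sigma$ be uniform in $[k]^V$, and put $W=1$.
\item While $H\ne G$, perform the following {\em round}.
\begin{enumerate}\itemsep0pt
\item Draw $y\in\{0,1\}$ with probability $p_y$. If $y=1$, let $e$ be the next
edge of $G$. If $y=0$, let $e$ be uniform in $V\times V$.
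\item Update $\sigma$ by {\tt STEP}, and multiply $W$ by the weight $s$.
\item If $y=1$, add $e$ to $H$. If $y=0$, discard the trial with probability
$1-1/(kq(\sigma))$.
\end{enumerate}
The trial is also discarded if {\tt STEP} aborts, or if $H\neq G$ after $2m$
rounds.
\item Accept $\sigma$ with probability $\min\{1,W/n^\eta\}$.
\end{enumerate}
{\bf Output:} the first accepted colouring, or ``fail'' if there is none.
\end{alg}

\noindent
The outcome ``fail'' counts towards the distance in Theorem~\ref{thm:acc}. We
analyse the algorithm on the following class of graphs.

\begin{definition}[Typical graph]
A graph is {\em typical} if it is simple and
\begin{enumerate}\itemsep0pt
\item[(T1)] $B(v,j)$ has at most $\Delta^j\ln^3n$ vertices, for all $v$ and $j$;
\item[(T2)] every $B(v,5000h)$ has at most one cycle, and all but $n^{1/4}$
vertices are regular;
\item[(T3)] for all $j$, at most $n\Delta^j\sqrt{\ln n}$ ordered pairs are within
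distance $j$.
\end{enumerate}
\end{definition}

\noindent
Deleting edges keeps a graph typical. Put $Z(G)=|\Omega(G)|/(k^np_1^m)$.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the graph $G=G(n,d/n)$ is typical and
$Z(G)\ge1/\ln n$.
\end{lemma}

The {\em ideal process} generates a graph and a colouring together. It starts
with $H$ empty and $\sigma$ uniform. In each round it draws $e$ uniformly from
$V\times V$, obtains $y$ and the new colouring from the ideal step, and then
performs line 2(c). It stops if it is discarded or if $H$ is no longer typical.
Otherwise it {\em finishes} when $H$ has $m$ edges.

We compare it with the {\em planted model} ${\cal G}(d')$. In this model $\sigma$
is uniform in $[k]^V$. Each pair of differently coloured vertices is then an edge
of $H$ independently with probability $1-\ee^{-\theta}$, where
$\theta=d'/(p_1n)$.

\begin{lemma}\label{lem:ideal}
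Let $|m-dn/2|\le n^{2/3}$.
\begin{enumerate}\itemsep0pt
\item[(a)] Take a list of $m$ ordered pairs that forms a typical graph $G$, and
take $\sigma\in\Omega(G)$. The ideal process finishes with this list and this
colouring with probability $n^{-2m}k^{-n}p_1^{-m}$.
\item[(b)] It starts more than $2m$ rounds with probability $\ee^{-\Omega(n)}$.
\item[(c)] For any $f\ge0$, the expected sum of $f(H,\sigma)$ over the states at
the start of its rounds is at most
$2d_1n\,\sup_{d'\le d_1}\E_{{\cal G}(d')}f(H,\sigma)$.
\end{enumerate}
\end{lemma}

\noindent
The two lemmas are proved in Sections~\ref{pf:typical} and~\ref{pf:ideal}.

\section{Proof sketch for Theorem \ref{thm:acc}}

By Lemma~\ref{lem:ideal}(a), the ideal process colours each typical graph exactly
uniformly. So it suffices to compare it with one trial on a random input. The
weight $W$ accounts for the near pairs, and it rarely exceeds $n^\eta$. By
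Theorem~\ref{thm:step}, each far pair contributes $O(\rho^2)$ to the relative
entropy of the two processes. The main estimate is therefore the following.

\begin{theorem}\label{thm:bias}
Let $(H,\sigma)$ be drawn from ${\cal G}(d')$ and let $e$ be uniform in
$V\times V$. Uniformly in $d'\le d_1$,
\[
\E\big[\rho(\sigma)^2\cdot\one\{H\text{ typical, }(H,\sigma,e)\text{ admissible, }e\text{ far}\}\big]
=O(n^{-1-4\eta}).
\]
\end{theorem}

\noindent
A probe can travel a distance $30\log_kn$, so $\rho$ may depend on the whole
component of $u$, including all its cycles. However, $\rho$ is an average over one
probe, and so $\rho^2$ is an average over {\em two} independent probes. Together
these see only $n^{2\eta}$ vertices. Except with probability $O(n^{4\eta-1})$,
what they see is a piece of a broadcast tree. On the tree the expansion
telescopes, and its remainder is a sum of tiny martingale differences. Finally,
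the factor $\|\delta\|_1^2\le n^{-10\eta}$ outweighs the powers of $n^\eta$ that
were lost. The full proof is in Appendix~\ref{app:bias}.

\appendix
\section*{\LARGE Appendix}

\section{Proof of Theorem \ref{thm:acc} and Theorem \ref{thm:time}}\label{app:main}

We first compare the planted model with the broadcast tree. An {\em exploration}
of $(H,\sigma)$ starts from a uniform vertex and its colour. It repeatedly
{\em queries} a vertex that it has already seen, and learns the neighbours of that
vertex and their colours. It may be adaptive and randomised. We can run it on
${\cal T}(d')$ as well, after giving the vertices independent uniform labels from
$V$. An outcome is {\em tree-like} if the revealed edges form a tree whose
vertices have distinct labels.

\begin{lemma}\label{lem:local}
Let $d'\le d_1$ and $N\le n^{1/3}$. A tree-like outcome with at most $N$ vertices
has the same probability in ${\cal G}(d')$ and in ${\cal T}(d')$, up to a factor
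$1+O(N^2/n)$.
\end{lemma}

\noindent
The proof is in Section~\ref{pf:local}.

\begin{proof}[Proof of Theorem \ref{thm:acc}]
With probability $1-o(1)$ the number $m$ of edges satisfies
$|m-dn/2|\le n^{2/3}$. Fix such an $m$. All the estimates below are uniform in it.

Run lines 1 and 2 of a trial on a list of $m$ independent uniform pairs. Reveal
each pair when it is needed, and stop if $H$ is no longer typical. Let $P$ be the
law of this run. In each round $e$ is uniform, and $y$ is independent of $e$. Let
$P'$ be the law of the same run when, for admissible triples with $e$ near, $y$ is
drawn with probability $p_ys_y(\sigma)$. On finished runs, $P'$ has density $W$
with respect to $P$.

An {\em accident} is either a round whose triple $(H,\sigma,e)$ is not admissible,
or the need for more than $2m$ rounds. Both $P$ and $P'$ stop at an accident. Let
$Q$ be the law of the ideal process stopped at its first accident. Under $Q$, too,
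let $W$ be the product of the numbers $s_y(\sigma)$ over the near pairs.

\smallskip\noindent{\em Accidents.}
By (T2), a round aborts in line 1 of {\tt STEP} with probability at most
$n^{-3/2}$. In a typical graph, the ball examined in line 2 is a tree with at most
$n^{1/3}$ vertices. By Lemmas~\ref{lem:tame} and~\ref{lem:local}, the probability
in ${\cal G}(d')$ that $H$ is typical and a uniform pair causes an abort in line 2
is $O(n^{-50})$. So Lemma~\ref{lem:ideal}(b),(c) gives
\begin{equation}\label{eq:acc}
Q(\text{accident})=O(n^{-1/2}).
\end{equation}

\noindent{\em Far pairs.}
By Theorem~\ref{thm:step}, the transitions of $Q$ and $P'$ differ only at far
pairs. By the chain rule, the relative entropy of $Q$ with respect to $P'$ is at
most the expected sum of $2k\rho^2$ over these rounds. This is $O(n^{-4\eta})$, by
Lemma~\ref{lem:ideal}(c) and Theorem~\ref{thm:bias}. Pinsker's inequality gives
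\begin{equation}\label{eq:far}
\|Q-P'\|=O(n^{-2\eta}).
\end{equation}

\noindent{\em Near pairs.}
Take an admissible triple with $\dist(u,v)=i\le400h$. Under $Q$, the expected
factor by which this round multiplies $W$ is
\[
\sum_yp_ys_y^2=1+\frac{(p_0s_0-p_0)^2}{p_0p_1}\le1+4k\left((4/k)^{2i}+k^{-500h}\right),
\]
by Lemma~\ref{lem:infl}(b). We average over $e$ using (T3). Since
$16\Delta/k^2\le1/2$ and $\Delta^{400h}\le k^{500h}$, a round multiplies $W$ by at
most $1+O(\sqrt{\ln n}/n)$ in expectation, whatever the current state. There are
at most $2m$ rounds, so Markov's inequality gives
\begin{equation}\label{eq:near}
Q(W>n^\eta)\le\ee^{O(\sqrt{\ln n})}\,n^{-\eta}.
\end{equation}

\noindent{\em Conclusion.}
For a list $\ell$ that forms a typical graph, let $a_\ell(\sigma)$ be the
probability that a trial using $\ell$ accepts $\sigma$. Then
\[
n^{-2m}\,n^\eta a_\ell(\sigma)
=\E_{P'}\big[\min\{1,n^\eta/W\}\cdot\one\{\text{the run finishes with }(\ell,\sigma)\}\big].
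\]
On the right we replace $P'$ by $Q$, then replace the minimum by $1$, and then
remove the stopping at accidents. Summed over $(\ell,\sigma)$, the three errors
are at most $2\|Q-P'\|$, $Q(W>n^\eta)$ and $Q(\text{accident})$. What remains is
the probability in Lemma~\ref{lem:ideal}(a). By (\ref{eq:acc})--(\ref{eq:near}),
\[
\sum_{\ell\text{ typical}}n^{-2m}\sum_\sigma
\left|n^\eta a_\ell(\sigma)-\frac{\one\{\sigma\in\Omega(\ell)\}}{k^np_1^m}\right|\le n^{-\eta/2}.
\]
A uniform list forms a simple graph with probability bounded away from zero. Given
that, it is a uniformly ordered and oriented copy of the uniform graph $G(n,m)$.
Let $a_G$ be the average of $a_\ell$ over the lists of $G$. By the triangle
inequality, Markov's inequality and Lemma~\ref{lem:typical}, with probability
$1-o(1)$ over $G=G(n,d/n)$ we have
\[
\|n^\eta a_G-Z(G)\mu\|_1\le n^{-\eta/4}\qquad\text{and}\qquad Z(G)\ge1/\ln n .
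\]
For such $G$, inequality (\ref{eq:norm}) shows that an accepted colouring is
within total variation distance $n^{-\eta/4}\ln n$ of $\mu$. A trial accepts with
probability at least $n^{-\eta}/(2\ln n)$, so all the trials fail with probability
at most $\exp(-n^\eta/(2\ln n))$. The sum of these two errors is less than
$n^{-\eta/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Suppose that $G$ is typical and $m=O(n)$. Then every $H$ is typical. By (T1),
balls of radius $5000h+1$ and their edges can be listed in time $n^{5300\eta}$.
This is enough to test regularity and nearness.

On a tree, (\ref{eq:bp}) gives all the laws $\nu_x$ in linear time, and a uniform
colouring can then be drawn from the root downwards. To compute $s_y$, or to
condition on the status, we repeat this for each choice of the colours of $u$ and
$v$. A probe makes $L$ calls to {\tt HOP}, and each call does at most $k$ such
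computations on $O(\Delta^h\ln^4n)$ nodes. The sizes of the colour classes are
updated along with the colours.

So a round takes time $O(n^{5300\eta})$, and there are at most
$2m\lceil n^{2\eta}\rceil$ rounds in all.
\end{proof}

\section{Proof of Theorem \ref{thm:bias}}\label{app:bias}

We split $\rho$ into a part that ignores the ball around $v$, and a part due to
probes that meet this ball. Put
\begin{align*}
R_{u,c}&=\one\{\sigma_u=c\}-\frac1k-\E_{u,c}\sum_{t<L}\one\{t\text{ valid}\}\,(F_t-\Psi_t),\\
I_{u,v,c}&=\E_{u,c}\sum_{t<L}\one\{t\text{ is valid and its block meets }B(v,100h)\}\,\osc\varphi_t .
\end{align*}

\begin{proposition}\label{prop:R}
Let $(H,\sigma)$ be drawn from ${\cal G}(d')$ and let $u$ be uniform. Then
$\E R_{u,c}^2=O(n^{6\eta-1})$, uniformly in $d'\le d_1$ and $c\in[k]$.
\end{proposition}

\begin{proposition}\label{prop:I}
If $H$ is typical, then for all $\sigma\in\Omega(H)$, $u$ and $c$ we have
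$\sum_{v:\,\dist(u,v)>400h}I_{u,v,c}^2\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
The entries of $\delta$ sum to zero, so
$\delta(\sigma_u)=\sum_c\delta(c)(\one\{\sigma_u=c\}-1/k)$. Hence (\ref{eq:rho})
gives $|\rho|\le\|\delta\|_1\max_c(|R_{u,c}|+I_{u,v,c})$. By (\ref{eq:s}),
\[
\rho^2\le2n^{-10\eta}\sum_c\left(R_{u,c}^2+I_{u,v,c}^2\right).
\]
We average over the far pairs and apply the two propositions. The possible exchange
of $u$ and $v$ in line 1 of {\tt STEP} costs a factor of at most $2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:R}}

Note that $F_0=\one\{\sigma_u=c\}-1/k$. So $R_{u,c}=\E_{u,c}Y$, where
\[
Y=F_0-\sum_{t<L}\one\{t\text{ valid}\}(F_t-\Psi_t),\qquad |Y|\le2n^\eta .
\]
We first run the probe from the root of the labelled tree ${\cal T}(d')$. There
the nodes are the vertices of the tree. They are ordered by means of the labels,
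with ties broken independently of the colours. Validity only requires the trees
$T_{w_s}$ to be small. We claim that
\begin{equation}\label{eq:treeR}
\E R_{u,c}^2\le1/n\qquad\text{on }{\cal T}(d').
\end{equation}

\noindent{\em Early stops are rare.}
Let ${\cal B}$ be the event that some call to {\tt HOP} stops in line 1 or line 6.
The expected number of nodes at levels up to $hL$ is at most
$2\Delta^{hL}\le n^{33}$. We take a union bound over these nodes $w$. By
(\ref{eq:growth}) below, $T_w$ fails to be small with probability at most
$(h+1)\ee^{1-\ln^4n}$.

A small tree has fewer than $n$ nodes. Fix $j\le n$, and let $x$ be the $j$th node
of $T_w$, if it exists. If $b$ is drawn from $\pi^*_x$, then $\tau^b$ is a
broadcast colouring of $T_w$. Tameness is invariant under permutations of the
colours, so the colour of the parent of $w$ plays no role. By
Lemma~\ref{lem:tame}, the probability that some $\tau^b$ is not tame is at most
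$kn^{-50}$. Summing over $j$, $w$ and the $L$ calls, and using
Lemma~\ref{lem:probe}(d), we get $\Pr[{\cal B}]\le n^{-4}$.

\smallskip\noindent{\em The sum telescopes.}
We have
\[
F_0-\sum_{t<L}(F_t-\Psi_t)=F_L+\sum_{t<L}(\Psi_t-F_{t+1}).
\]
By Lemma~\ref{lem:probe}(c), each $\Psi_t-F_{t+1}$ has mean zero over the probe,
apart from the effect of lines 1 and 6. A stop in line 1 loses the term $\Psi_t$,
of size at most $n^\eta$. Since $\osc\psi\le\osc\varphi$, a stop in line 6 loses a
term of size at most $(h+1)\Delta^h(\ln^4n)\,n^\eta\le n^{3\eta}$. Invalid stages
$t<L$ occur only on ${\cal B}$. Therefore
\begin{equation}\label{eq:tele}
R_{u,c}=\E_{u,c}F_L+O(n^{3\eta})\cdot\E_{u,c}\one_{\cal B}.
\end{equation}
The last term has mean square $O(n^{6\eta-4})$.

\smallskip\noindent{\em The remainder is small.}
Write $\E_{u,c}F_L=\sum_x\Gamma_x$, where
$\Gamma_x=\E_{u,c}[F_L\one\{w_L=x\}]$. Condition on the labelled tree, but not on
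its colours. By Lemma~\ref{lem:probe}(a), $\Gamma_x=F_{x,\varphi}(\sigma)$ for a
vector $\varphi$ that is determined by the colours before $x$. Given these
colours, $\sigma_x$ has law $\pi_x^*$. So the $\Gamma_x$ are martingale
differences, and in particular they are orthogonal.

At most $(h+1)^L$ sequences $w_1,\dots,w_L$ end at a given node $x$, since their
terms are ancestors of $x$. Lemma~\ref{lem:probe}(b) gives
\[
\max_x|\Gamma_x|\le\big(3(h+1)k^{-h/20}\big)^L\le n^{-1.4},\qquad
\sum_x|\Gamma_x|\le n^\eta .
\]
Hence $\E(\sum_x\Gamma_x)^2=\E\sum_x\Gamma_x^2\le n^{\eta-1.4}$. Together with
(\ref{eq:tele}), this proves (\ref{eq:treeR}).

\smallskip\noindent{\em From the tree to the graph.}
In both models $\E R_{u,c}^2=\E[YY']$, where $Y$ and $Y'$ come from two
independent probes from $(u,c)$. Consider the exploration that reveals
$T_{w_0},\dots,T_{w_{L-1}}$ for both probes. On tree-like outcomes, $YY'$ is the
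same function of the outcome and the random choices in the two models.

On ${\cal T}(d')$ all the revealed trees are small, except with probability
$2n^{-4}$. The outcome then has at most $N=n^{2\eta}$ vertices. The first $N$
revealed labels are distinct except with probability $N^2/n$. By
Lemma~\ref{lem:local}, the two explorations can be coupled so that they have the
same tree-like outcome with probability $1-O(n^{4\eta-1})$. Since
$|YY'|\le4n^{2\eta}$, the two values of $\E[YY']$ differ by $O(n^{6\eta-1})$. With
(\ref{eq:treeR}), the proposition follows.\qed

\subsection{Proof of Proposition \ref{prop:I}}

For a vertex $z$, put
\[
M(z)=\E_{u,c}\sum_{t<L}\one\{t\text{ is valid and $w_t$ stands for }z\}\,\osc\varphi_t .
\]
Then $\sum_zM(z)\le n^\eta$ and $I_{u,v,c}\le\sum_{z\in B(v,101h)}M(z)$. By (T1),
a ball of radius $101h$ has at most $n^{107\eta}$ vertices. Hence
\begin{equation}\label{eq:Isum}
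\sum_vI_{u,v,c}\le n^{108\eta}.
\end{equation}

Now let $\dist(u,v)>400h$ and $z\in B(v,101h)$, so that $\dist(u,z)\ge J:=250h$.
We count simple paths from $u$ to $z$. By (T2), two vertices are joined by at most
two simple paths of length at most $J$. So by (T1), at most $2\Delta^i\ln^3n$
simple paths of length $i\le h$ start at any vertex. Cutting longer paths into
pieces of length $h$, at most $(2\ln^3n)^{L+1}\Delta^i$ simple paths of length
$i\le hL$ start at $z$. A simple path of length $j$ from $u$ to $z$ is determined,
up to two choices, by its last $j-J$ edges. So for $j\le hL$ there are at most
$2(2\ln^3n)^{L+1}\Delta^{j-J}$ of them.

At a valid stage, the walk $w_t$ is a simple path. Each path arises from at most
$(h+1)^t$ sequences $w_1,\dots,w_t$. By Lemma~\ref{lem:probe}(b) and
(\ref{eq:Lambda}) below,
\[
M(z)\le L\big(3(h+1)k^{h_0}\big)^L\sum_{j=J}^{hL}\Big(\frac6k\Big)^j\,2(2\ln^3n)^{L+1}\Delta^{j-J}
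\le n^\eta\Big(\frac6k\Big)^J\le n^{-224\eta},
\]
where we used $6/k\le k^{-0.9}$. So $I_{u,v,c}\le n^{-117\eta}$ for every far $v$.
Multiplying this by (\ref{eq:Isum}) proves the proposition.\qed

\section{Proofs}

We use a standard bound on growth. Let $X_j$ be the size of level $j$ in a
branching process whose offspring law is Poisson or binomial, with mean at most
$\Delta/2$. Since $\ee^\lambda-1\le2\lambda$ for $0\le\lambda\le1$, we have
$\E\exp(X_{j}/\Delta^{j})\le\E\exp(X_{j-1}/\Delta^{j-1})\le\dots\le\ee$. So
\begin{equation}\label{eq:growth}
\Pr[X_j>a\Delta^j]\le\ee^{1-a}\qquad\text{for all }a>0 .
\end{equation}

\subsection{Lemma \ref{lem:tame}}\label{pf:tame}

Put $\epsilon_x=\|\nu_x-\pi\|_1$ and $a_z(c)=(1-k\nu_z(c))/(k-1)$. Thus
$-1\le a_z(c)\le1/(k-1)$. By (\ref{eq:bp}), $\nu_x(c)$ is proportional to
$U_c=\prod_z(1+a_z(c))$, where the product is over the children of $x$.

\smallskip\noindent{\em The second moment.}
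Let $x$ be the root of ${\cal T}(d_1)$, cut at depth $j+1$. We observe the tree
and the colours on its bottom. Let $\E_0$ refer to the law under which the
children of $x$ have independent uniform colours. With respect to this law, the
observation has density $U_c$ if the root has colour $c$. So its unconditional
density is $\bar U=\frac1k\sum_cU_c$, and
\[
\chi_{j+1}=\E_0\Big[\frac1{k\bar U}\sum_c(U_c-\bar U)^2\Big],
\]
where the integrand is $0$ if $\bar U=0$. By symmetry $\E_0a_z(c)=0$ and
$\E_0a_z(c)^2=\chi_j/(k-1)^2$. Since $\sum_ca_z(c)=0$, we also have
$\E_0a_z(c)a_z(c')=-\chi_j/(k-1)^3$ for $c\ne c'$. Put
$\lambda=d_1\chi_j/(k-1)^2$. The number of children is Poisson, so for
$\lambda\le1$
\[
\E_0(U_c-1)^2=\ee^\lambda-1,\qquad
\E_0(\bar U-1)^2=\frac{\ee^\lambda+(k-1)\ee^{-\lambda/(k-1)}}k-1\le\lambda^2 .
\]
If $\bar U\ge1/2$, the integrand is at most $\frac2k\sum_c(U_c-1)^2$. Otherwise it
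is at most $k\bar U\le k/2$, and this case has probability at most $4\lambda^2$.
So $\chi_{j+1}\le2(\ee^\lambda-1)+2k\lambda^2$.

As $d_1<\drec(k)$, we have $\chi_j(d_1)\to0$. So eventually
$\chi_{j+1}\le3\lambda\le k^{-0.9}\chi_j$. Using monotonicity in the degree, for
all large $j$ and all $d'\le d_1$ the root $o$ of a broadcast tree of depth $j$
satisfies
\begin{equation}\label{eq:second}
\E\epsilon_o^2\le\chi_j(d')\le k^{-0.8j}.
\end{equation}

\noindent{\em A deterministic bound.}
Suppose that $\sum_za_z(c)_+\le1$ for every $c$. All partial products of $U_c$
then lie in $[0,\ee]$, so $|U_c-1|\le\ee\sum_z|a_z(c)|$. Summing over $c$ and using
(\ref{eq:norm}) gives
\begin{equation}\label{eq:up}
\epsilon_x\le\frac6k\sum_{z\text{ child of }x}\epsilon_z .
\end{equation}

\noindent{\em The tail.}
Take a broadcast tree of large depth $j$, and put $j_1=\lfloor j/10\rfloor$. Call
a vertex $z$ at level $j_1$ {\em exceptional} if $\epsilon_z>k^{-j/5}$. Given
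levels $0,\dots,j_1$ and their colours, these events are independent. By
(\ref{eq:second}) and the symmetry of the colours, each has probability at most
$k^{0.4j-0.72j}=k^{-0.32j}$. By (\ref{eq:growth}), level $j_1$ has at most
$k^{0.15j}$ vertices, except with probability $\exp(1-k^{0.04j})$. In that case,
more than $k/100$ of them are exceptional with probability at most
$(k^{-0.17j})^{k/100}$.

Suppose that neither of these two unlikely events occurs, and let $S_i$ be the sum
of $\epsilon_z$ over level $i$. Then $S_{j_1}\le k/50+k^{-0.05j}$. Each vertex at
level $j_1-1$ has
\[
\sum_za_z(c)_+\le\frac{k/100}{k-1}+2k^{-0.05j}\le1 .
\]
So (\ref{eq:up}) gives $S_{j_1-1}\le1/2$. Whenever $S_i\le1/2$, the bound
(\ref{eq:up}) applies on level $i-1$ and gives $S_{i-1}\le(6/k)S_i$. Hence
$\epsilon_o\le(6/k)^{j_1-1}\le k^{-j/20}$. We have shown that, for all large $j$,
\[
\Pr[\epsilon_o>k^{-j/20}]\le k^{-jk/1000}.
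\]
For $j\ge h_0$ the right side is at most $n^{-\sqrt k/1000}\le n^{-51}$. The tree
in the lemma has at most $n$ vertices in expectation. A union bound over its
vertices of height at least $h_0$ completes the proof.\qed

\subsection{Lemma \ref{lem:infl}}\label{pf:infl}

In a tame colouring, every vertex $z$ of height at least $h_0$ has
$\max_c\nu_z(c)\le2/k$.

(a) The bound $2k^{-j/20}$ holds because both colourings are tame. For the other
bound, let $z\ne o$ lie on the path from $o$ to $x$ and have height at least
$h_0$. Let $w$ be its parent. The laws of the other children of $w$ are the same
for $\tau$ and $\tau'$. So $\nu'_w(c)$ is proportional to
$\nu_w(c)(1-\nu_z'(c))/(1-\nu_z(c))$. This vector is within $\ell_1$-distance
$\frac3k\|\nu_z-\nu_z'\|_1$ of $\nu_w$, and (\ref{eq:norm}) gives
\[
\|\nu_w-\nu_w'\|_1\le\frac6k\,\|\nu_z-\nu_z'\|_1 .
\]
Going up the path, we get
$\|\nu_o-\nu_o'\|_1\le2(6/k)^{\min\{i,\,j-h_0\}}\le2k^{h_0}(6/k)^i$.

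(b) Given the bottom, the colours on the path from $o$ to $x$ form a Markov chain.
Its step into $z$ has the law $\nu_z$, conditioned to avoid the previous colour.
Any two such laws share mass at least $1-4/k$. Let $\zeta$ be the law of the colour
of $x$. Conditioning on the colour of $o$ changes $\zeta$ by at most $(4/k)^i$ in
total variation. So the probability of equal colours is within $(4/k)^i$ of
$\langle\nu_o,\zeta\rangle$. This in turn is within
$\|\nu_o-\pi\|_1\le k^{-j/20}$ of $1/k$.\qed

\subsection{Lemma \ref{lem:probe}}\label{pf:probe}

(a) Lines 1 and 2 of {\tt HOP} determine the new node, and they do not look at
colours. The vector $\psi$ uses only $\varphi$, the colour of the parent of $w$,
and the colours of $T_w$ before $x$. The node $x$ does not come before $w$, so the
claim follows by induction.

(b) A call with non-zero output that chooses $(i,x)$ multiplies the oscillation by
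at most $(h+1)N_i\beta_i$. This choice has probability $1/((h+1)N_i)$, which proves
the second claim. For the first, note that
\[
(h+1)N_i\beta_i\le\Lambda:=3(h+1)(\ln^4n)\,k^{h_0}(6\Delta/k)^h .
\]
Since $6\Delta/k\le\ln^2k$, we have
$(6\Delta/k)^{hL}\le n^{62\ln\ln k/\ln k}\le n^{0.62\eta}$. Since $L\le\ln k$, we
have $k^{h_0L}\le k^Ln^{L/\sqrt k}\le n^{0.1\eta}$. As $L$ does not depend on $n$,
\begin{equation}\label{eq:Lambda}
\Lambda^L\le n^{0.8\eta},
\end{equation}
and so $L\osc\varphi_t\le L\Lambda^L\le n^\eta$.

(c) Let $\tau$ be a uniform proper colouring of $T_w$ in which $w$ avoids the
colour of its parent. Given the earlier colours, each node of $\tau$ is uniform
among the colours that its parent allows. So the mean of $\psi(b)$ over the shifts
$\xi$ is the expectation of $\Psi_{w,\varphi}(\tau)$, given that $\tau$ equals
$\sigma$ before $x$ and equals $b$ at $x$. The mean of $F_{x,\psi}(\sigma)$ is
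therefore
\[
\E[\Psi_{w,\varphi}(\tau)\mid\tau_z=\sigma_z\text{ for }z\le x]
-\E[\Psi_{w,\varphi}(\tau)\mid\tau_z=\sigma_z\text{ for }z<x].
\]
The factor $(h+1)N_i$ turns the average over $x$ into a sum, which telescopes to
$\Psi_{w,\varphi}(\sigma)-\E\Psi_{w,\varphi}(\tau)$. Now $\nu_w^*$ is the law of
$\tau_w$ given the bottom, so its mean is $\pi_w^*$. Hence
$\E\Psi_{w,\varphi}(\tau)=0$.

(d) The colourings $\tau^b$ differ from each other only in the subtree of $x$. By
Lemma~\ref{lem:infl}(a), their root laws are within $\ell_1$-distance
$\frac23\beta_i$. By (\ref{eq:norm}), conditioning to avoid a colour of mass at
most $2/k$ multiplies this distance by at most $3$. Finally,
$|\langle\varphi,\nu-\nu'\rangle|\le\frac12\osc\varphi\,\|\nu-\nu'\|_1$ for any
two distributions. So $\osc\psi\le\beta_i\osc\varphi$.\qed

\subsection{Theorem \ref{thm:step}}\label{pf:step}

If neither end of $e$ is regular, the ideal step keeps $\sigma$ and outputs the
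status of $e$. Then (\ref{eq:exact}) is clear. Otherwise we name the ends as in
{\tt STEP}. The ideal step will first produce a pair $(y,\tilde\sigma)$ such that
\begin{equation}\label{eq:mid}
\sum_{\sigma}\Pr[\sigma\to(y,\tilde\sigma)]=p_y\,s_y(\tilde\sigma),
\end{equation}
and then apply line 5 to $\tilde\sigma$.

To see that this gives (\ref{eq:exact}), consider a class of colourings that agree
outside $B(v,r-1)$. By (\ref{eq:mid}), the total mass of the class with label $y$
equals the number of its members with status $y$. Line 5 spreads this mass evenly
over those members.

If $e$ is near, or $\sigma$ is not tame on $B(v,r)$, we put $\tilde\sigma=\sigma$
and draw $y$ with probability $p_ys_y(\sigma)$. This gives (\ref{eq:mid}) on these
colourings, and also the claim about near pairs.

It remains to treat a far pair on the set of tame colourings. Line 4 does not
change $B(v,r)$, so it preserves this set and the vector $\delta$. For
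$\sigma'\ne\sigma$, let $K_y(\sigma,\sigma')$ be the probability that line 4 moves
$\sigma$ to $\sigma'$. Put
$\kappa_y(\sigma)=\sum_{\sigma'}K_y(\sigma,\sigma')\le1/4$.

Fix $c$, $t$ and the random choices of the probe, and suppose that stage $t$ is
usable. No node of the block comes before $w_t$, and the nodes involved stand for
distinct vertices. So by Lemma~\ref{lem:probe}(a), neither the block nor
$\varphi_t$ changes when the block is redrawn. By validity, the only edges of $H$
at the block are those of $T_{w_t}$ and the edge to the parent of $w_t$. So
$\sigma'_{w_t}$ has law $\nu^*_{w_t}$. Redrawing is a symmetric kernel, and
$z_+-(-z)_+=z$. Therefore, when every colouring has mass $1$, the net mass that
this move brings to $\sigma$ is
\[
\alpha_ykL\,\delta(c)\big(\varphi_t(\sigma_{w_t})-\langle\varphi_t,\nu^*_{w_t}\rangle\big)
=\alpha_ykL\,\delta(c)\,(F_t-\Psi_t).
\]
Averaging over $c$, $t$ and the probe, and using (\ref{eq:rho}), we get
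\begin{equation}\label{eq:flow}
\sum_{\sigma'}K_y(\sigma',\sigma)-\kappa_y(\sigma)=\alpha_y\big(\delta(\sigma_u)-\rho(\sigma)\big).
\end{equation}
We now define
\[
\Pr[\sigma\to(y,\tilde\sigma)]=
\begin{cases}
p_yK_y(\sigma,\tilde\sigma)&\text{if }\tilde\sigma\ne\sigma,\\
p_y\big(1-\kappa_y(\sigma)+\alpha_y\rho(\sigma)\big)&\text{if }\tilde\sigma=\sigma.
\end{cases}
\]
These numbers are non-negative, because $|\rho|\le n^{-5\eta}(1+n^\eta)$. They sum
to $1$, because $\sum_yp_y\alpha_y=0$. By (\ref{eq:flow}) and (\ref{eq:s}) they
satisfy (\ref{eq:mid}).

The experiment with {\tt STEP} has the same probabilities, without the term
$\alpha_y\rho$. Relative entropy is at most the $\chi^2$-divergence, which equals
\[
\sum_y\frac{p_y\alpha_y^2\rho^2}{1-\kappa_y}\le\frac43\Big(k+\frac k{k-1}\Big)\rho^2\le2k\rho^2 .
\]
Both procedures then apply line 5, which cannot increase the relative entropy.\qed

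\subsection{Lemma \ref{lem:typical}}\label{pf:typical}

The spheres around a vertex are dominated by the levels of a branching process
with offspring law ${\rm Bin}(n,d/n)$. So (T1) follows from (\ref{eq:growth}) with
$a=\ln^2n$ and a union bound. The expected number of ordered pairs within distance
$j$ is at most $2n(\Delta/2)^j$. So (T3) follows from Markov's inequality, summed
over $j$.

A vertex that is not regular starts a path on $i\le10^4h+1$ vertices, with one
further edge from the end of the path back to the path. The expected number of
such configurations is at most $\sum_iid^i\le n^{1/5}$. A ball with two cycles
contains a path on $i\le2\cdot10^4h+1$ vertices, with one further edge from each
end back to the path. The expected number of these is at most
$\sum_ii^2d^{i+1}/n=o(1)$. This gives (T2).

For $Z(G)$ we use the following case of the theorem of Bapst, Coja-Oghlan and
Efthymiou \cite{BCE}. {\em Fix $k\ge3$ and $0<d^+<2(k-1)\ln(k-1)$. Let $G^+$ be a
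uniform graph with $m^+=\lceil d^+n/2\rceil$ edges. Then
$\ln|\Omega(G^+)|-\ln\E|\Omega(G^+)|$ is bounded in probability.}

Take $d^+=\frac32k\ln k$. For uniform $\sigma\in[k]^V$, the non-negative quantity
$q(\sigma)-1/k$ has mean at most $1/n$. So at least half of all $\sigma$ have
$q(\sigma)\le1/k+2/n$. Each of these is proper for $G^+$ with probability at least
$(p_1-O(1/n))^{m^+}$. Thus $\E Z(G^+)$ is bounded away from zero, and
$Z(G^+)\ge1/\sqrt{\ln n}$ with probability $1-o(1)$.

Except with probability $o(1)$, the graph $G$ has at most $m^+$ edges, and we can
obtain $G^+$ from it by adding uniformly random new edges. A given colouring
survives each new edge with probability at most $p_1(1+O(1/n))$. So
$\E[Z(G^+)\mid G]=O(Z(G))$, and Markov's inequality gives
\[
\Pr[Z(G)<1/\ln n]\le\Pr\big[Z(G^+)<1/\sqrt{\ln n}\big]+O\big(1/\sqrt{\ln n}\big)+o(1)=o(1).
\]
The lemma follows.\qed

\subsection{Lemma \ref{lem:ideal}}\label{pf:ideal}

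Fix a possible initial sequence of statuses, with $i$ zeros and $j$ ones. Fix also
a list of $j$ ordered pairs that forms a typical graph $H$, and
$\sigma\in\Omega(H)$. We claim that the process produces this sequence, is not
discarded, and arrives at this list and this colouring, with probability
\begin{equation}\label{eq:law}
k^{-n}\,p_0^{\,i}\,n^{-2j}.
\end{equation}
This is true at the start, and we use induction with (\ref{eq:exact}). A round with
status $1$ and a given pair $e$ contributes a factor $n^{-2}$, and it leaves
exactly the colourings of $H+e$. A round with status $0$, summed over $e$,
contributes the factor $q(\sigma)$ at the new colouring $\sigma$. Line 2(c) turns
this factor into $1/k=p_0$.

Since $\sum_{i\ge0}p_0^i=1/p_1$, summing (\ref{eq:law}) over the numbers of zeros
before each of the $m$ ones gives (a).

A given $\sigma$ is proper for at most $(p_1n^2)^j$ lists. So a sequence of
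statuses is produced, and survives, with probability at most $p_0^ip_1^j$. The
probability in (b) is therefore at most
$\Pr[{\rm Bin}(2m,p_1)<m]=\ee^{-\Omega(n)}$.

For (c), let $H$ be typical with $j<m$ edges, and let $\sigma\in\Omega(H)$. There
are $j!\,2^j$ lists for $H$. By (\ref{eq:law}), the expected number of rounds that
start at $(H,\sigma)$ is
\begin{equation}\label{eq:visits}
p_1^{-1}\,k^{-n}\Big(\frac2{p_1n^2}\Big)^jj!\,.
\end{equation}
Put $\lambda=d'n/2$, so that $\theta=2\lambda/(p_1n^2)$. At most $p_1n^2/2$
unordered pairs have different colours. So the probability of $(H,\sigma)$ in
${\cal G}(d')$ is at least
\[
k^{-n}(\ee^\theta-1)^j\ee^{-\theta p_1n^2/2}\ge k^{-n}\Big(\frac2{p_1n^2}\Big)^j\lambda^j\ee^{-\lambda}.
\]
Since $j<dn/2+n^{2/3}$ and $d<d_1$, Chebyshev's inequality for the Gamma
distribution gives $\int_0^{d_1n/2}\lambda^j\ee^{-\lambda}\,d\lambda\ge j!/2$. So
(\ref{eq:visits}) is at most $2/p_1$ times the integral of the planted probability
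over $0\le\lambda\le d_1n/2$. Multiplying by $f(H,\sigma)$ and summing proves
(c).\qed

\subsection{Lemma \ref{lem:local}}\label{pf:local}

Fix the random choices of the exploration. Take a tree-like outcome with
$N'\le N$ vertices, of which $j$ are queried.

In the labelled tree, the children of a vertex form a Poisson process. Each label
together with each permitted colour has intensity $d'/(n(k-1))=\theta/k$. So the
outcome has probability
\begin{equation}\label{eq:treeprob}
n^{-1}k^{-N'}\theta^{N'-1}\ee^{-d'j}.
\end{equation}

In ${\cal G}(d')$, the outcome prescribes the starting vertex, $N'$ colours and
$N'-1$ edges. It also forbids all other edges at queried vertices. Let $j_c$ be the
number of queried vertices whose colour is not $c$. The probability of the outcome
is
\[
n^{-1}k^{-N'}(1-\ee^{-\theta})^{N'-1}\,\ee^{-O(\theta N^2)}
\Big(\frac1k\sum_c\ee^{-\theta j_c}\Big)^{n-N'} .
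\]
The average of $j_c$ over $c$ is $p_1j$. So the last bracket equals
$\exp(-\theta p_1j+O(\theta^2N^2))$. Since $\theta p_1n=d'$, the whole expression
is (\ref{eq:treeprob}) multiplied by $\exp(O(N^2/n))$.\qed

\begin{thebibliography}{99}\itemsep0pt

\bibitem{Ach} D. Achlioptas. A sampling Lov\'asz Local Lemma. arXiv:2609.18712,
2026.

\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase
transitions. FOCS 2008.

\bibitem{BCE} V. Bapst, A. Coja-Oghlan and C. Efthymiou. Planting colourings
silently. {\em Combinatorics, Probability and Computing} 26, 2017.

\bibitem{E1} C. Efthymiou. A simple algorithm for random colouring $G(n,d/n)$
using $(2+\epsilon)d$ colours. SODA 2012. arXiv:1107.0871.

\bibitem{E2} C. Efthymiou. A simple algorithm for sampling colourings of
$G(n,d/n)$ up to Gibbs uniqueness threshold. {\em SIAM Journal on Computing} 45,
2016.

\bibitem{EHSV} C. Efthymiou, T. P. Hayes, D. \v{S}tefankovi\v{c} and E. Vigoda.
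Sampling random colorings of sparse random graphs. SODA 2018.

\bibitem{FL} G. E. Forsythe and R. A. Leibler. Matrix inversion by a Monte Carlo
method. {\em Mathematical Tables and Other Aids to Computation} 4, 1950.

\bibitem{GSZ} A. Galanis, D. \v{S}tefankovi\v{c} and X. Zhang. Simulated annealing
and non-reconstruction for general spin systems on random regular graphs.
arXiv:2612.35408, 2026.

\bibitem{GZ} A. Galanis and X. Zhang. Sampling colourings of $G(n,d/n)$ down to
non-reconstruction. arXiv:2611.40185, 2026.

\bibitem{HLM} B. Huang, R. Li and A. Montanari. Sampling from the
antiferromagnetic Potts model via masked diffusions and belief propagation.
arXiv:2612.45123, 2026.

\bibitem{KMRSZ} F. Krzakala, A. Montanari, F. Ricci-Tersenghi, G. Semerjian and
L. Zdeborov\'a. Gibbs states and the set of solutions of random constraint
satisfaction problems. {\em PNAS} 104, 2007.

\bibitem{LY} Z. Li and K. Yang. Rapid mixing for sampling colorings of random
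graphs up to tree uniqueness threshold. arXiv:2610.25391, 2026.

\bibitem{MSW} F. Martinelli, A. Sinclair and D. Weitz. Fast mixing for independent
sets, colorings, and other models on trees. {\em Random Structures and Algorithms}
31, 2007.

\bibitem{MS} E. Mossel and A. Sly. Gibbs rapidly samples colorings of $G(n,d/n)$.
{\em Probability Theory and Related Fields} 148, 2010.

\bibitem{Sch} L. Schiller. Glauber dynamics for antiferromagnetic spin systems on
$G(n,d/n)$: rapid mixing up to uniqueness for colorings and beyond uniqueness for
Potts and hard-core. arXiv:2611.12444, 2026.

\bibitem{Sly} A. Sly. Reconstruction of random colourings. {\em Communications in
Mathematical Physics} 288, 2009.

\bibitem{SZ} A. Sly and Y. Zhang. The Glauber dynamics of colorings on trees is
rapidly mixing throughout the nonreconstruction regime. {\em Annals of Applied
Probability} 27, 2017.

\end{thebibliography}
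\end{document}
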